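\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\gn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}

\title{The optimal radius of Gevrey regularity and analyticity\\ for the Vlasov-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the radius of $\frac1s$-Gevrey regularity, $0<s\le1$, of solutions to the Vlasov-Navier-Stokes system on $\T^d\times\R^d$ and $\R^d\times\R^d$, with no assumption on the support of the data. The radius is bounded below in terms of the Lipschitz norm of the fluid velocity $u$ alone. For $s<1$ it is at least $3^{-s}\lambda_0\exp(-st-2s\int_0^t\|\na u\|_\infty)$, whatever the size of the data. For global solutions of bounded energy with $\na u\in L^1(0,\infty;L^\infty)$, and for all $s\in(0,1]$, we obtain the radius $ce^{-st}$ and show that this rate is optimal. On the torus, the fluid velocity and the particle density then keep a fixed radius. For the small solutions on $\T^3\times\R^3$, this replaces a triple exponential by the sharp single one and includes the analytic case. In dimension two, all Gevrey or analytic data of finite energy give global solutions in the same class.
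\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem and its history}
Let $d\ge2$ and $\Omega=\T^d$ or $\R^d$. The Vlasov-Navier-Stokes system (VNS) reads
\begin{equation}\label{VNS}
\left\{\begin{aligned}
&\pa_tf+v\cdot\na_xf+\na_v\cdot[(u-v)f]=0,&&(x,v)\in\Omega\times\R^d,\\
&\pa_tu+u\cdot\na u-\Delta u+\na p=F:=j-\rho u,\qquad\dv u=0,&&x\in\Omega,\\
&(f,u)|_{t=0}=(f_0,u_0),
\end{aligned}\right.
\end{equation}
where $\rho=\int f\ud v$ and $j=\int vf\ud v$. It models a dilute spray with distribution function $f$, which exchanges momentum by friction with a viscous fluid of velocity $u$.

Global weak solutions were built in \cite{BDGM}, and their uniqueness in dimension two was studied in \cite{HMMM}. Regularity criteria of Serrin type appear in \cite{WWYY}. In large time, friction concentrates $f$ on a single velocity. After the conditional result of Choi and Kwon \cite{CK}, this was proved for small data on $\T^3$ by Han-Kwan, Moussa and Moyano \cite{HMM}, and on $\R^3$ in \cite{HK,Da}. On $\T^2$, Danchin and Shou \cite{DS} obtained an algebraic rate for large data and an exponential rate when $f_0$ is small. The works \cite{BEH,Le} treat the stability of monokinetic states at finite regularity, by writing the Vlasov equation as a family of pressureless Euler equations.

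The study of the radius of analyticity in fluid mechanics goes back to Bardos and Benachour \cite{BB} for the Euler equations and to Foias and Temam \cite{FT} for the Navier-Stokes equations. Following Levermore and Oliver \cite{LO}, Kukavica and Vicol \cite{KV1,KV2} bounded the radius for the Euler equations in terms of $\exp\int_0^t\|\na u\|_\infty$; see also \cite{CN,CKV}. The Vlasov-Poisson system was treated by Velozo Ruiz \cite{VR}.

For \eqref{VNS}, the closest work is that of Dechicha \cite{De}, and we know of no later improvement of it. He proves that Gevrey regularity propagates, with a radius
\begin{equation}\label{old}
\lambda(t)\ge(Ct+\lambda_0^{-1})^{-1}\exp\Big[-C\int_0^t\big(1+\|u\|_{H^\sigma}+\|f\|_{H^\sigma_M}\big)\ud\tau\Big],
\end{equation}
where $H^\sigma_M$ is the Sobolev space with weight $\jb v^M$ and $\sigma>\frac d2+\frac s2+2$. To control these Sobolev norms for long times, he assumes that $f_0$ is compactly supported in $v$, which excludes analytic data. For the small solutions of \cite{HMM}, the outcome is a radius of the type $\exp(-\exp(\exp t))$ for $s<1$. Global analyticity and the optimal rate are left open there. We answer both questions, and we remove the support condition and the Sobolev norms from the general estimate.

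\subsection{Notations and preliminaries}
We write $\jb z=(1+|z|^2)^{1/2}$, $a=1/s$, and $\|\cdot\|_p$ for the $L^p$ norm. For functions of $x$ we set $\|g\|_X=\|g\|_2+\|g\|_\infty$. Tensors carry the Hilbert-Schmidt norm. With $\xi=(k,\eta)$ the Fourier variable of $(x,v)$, the Gevrey norms are those of \cite{De}:
\[
\|f\|_{\lambda,\sigma,M,s}^2=\sum_{|\beta|\le M}\big\|\jb\xi^\sigma e^{\lambda\jb\xi^s}\widehat{v^\beta f}\big\|_2^2,\qquad
\|u\|_{\lambda,\sigma,s}=\big\|\jb k^\sigma e^{\lambda\jb k^s}\hat u\big\|_2 .
\]
Throughout the paper, $s\in(0,1]$, $\sigma\ge0$, $\lambda_0>0$ and an integer $M>\frac d2+1$ are fixed, and
\begin{equation}\label{data}
\dv u_0=0,\qquad\|f_0\|_{\lambda_0,\sigma,M,s}+\|u_0\|_{\lambda_0,\sigma,s}<\infty .
\end{equation}
We take for granted the classical local theory, which rests on Sobolev energy estimates such as those of \cite{De}. It gives a unique maximal solution, continuous on $[0,T^*)$ with values in every $H^m_M\times H^m$. If $T^*<\infty$, these norms cannot all stay bounded. We set
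\[
L(t)=\int_0^t\|\na u\|_\infty\ud\tau,\qquad\Lambda(t)=\int_0^t\big(1+\|u\|_\infty+\|\na u\|_\infty\big)\ud\tau .
\]
The data have \emph{finite energy} if $f_0\ge0$ and $\jb v^2f_0\in L^1$. In that case
\begin{equation}\label{energy}
E'+\mathcal D=0,\qquad E=\tfrac12\|u\|_2^2+\tfrac12\iint|v|^2f,\qquad\mathcal D=\|\na u\|_2^2+\iint|v-u|^2f .
\end{equation}

\medskip\noindent\textbf{Adapted derivatives.} The Vlasov equation is $\mathcal Tf=df$, where $\mathcal T=\pa_t+v\cdot\na_x+(u-v)\cdot\na_v$. Its characteristic flow has Jacobian $e^{-dt}$. We differentiate it with
\[
D=2^{-1/2}(\na_x,\ \na_v-\na_x).
\]
Then $|\na_vg|\le2|Dg|$ and $|\na_x^ng|\le2^{n/2}|D^ng|$, while $|D^ng|=|\na^ng|$ if $g$ depends only on $x$. With $\gamma=\frac{1+\sqrt5}2$, the modulus $\mathfrak m(\xi)$ of the symbol of $D$ satisfies
\begin{equation}\label{symbol}
\frac{|\xi|}{\sqrt2\,\gamma}\le\mathfrak m(\xi)\le\frac{\gamma|\xi|}{\sqrt2}.
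\end{equation}
We fix $\delta_1=\frac9{10}\frac{\sqrt2}{\gamma}(s\lambda_0)^{1/s}$. The following lemma is proved in the Appendix.

\begin{lemma}[Comparison of norms]\label{norms}\leavevmode
\begin{enumerate}
\item For every $l\ge0$, $\ \sum_{n\ge0}\delta_1^n(n!)^{-a}\big(\|\jb v^MD^{n+l}f_0\|_2+\|\na^{n+l}u_0\|_X\big)<\infty$.
\item Let $\delta\in(0,\delta_1]$ and $\vartheta\in(0,1)$. If $\|\jb v^MD^ng\|_2\le B\delta^{-n}(n!)^a$ for all $n\ge0$, then
\[
\|g\|_{\lambda,\sigma,M,s}\le C_\vartheta\,\delta^{-\sigma}B\qquad\text{for }\ \lambda\le\frac1s\Big(\frac{\vartheta\delta}{\sqrt2\,\gamma}\Big)^s,
\]
with $C_\vartheta$ independent of $\delta$. The same holds without weights for functions of $x$.
\end{enumerate}
\end{lemma}

\noindent\textbf{The Stokes semigroup.} Let $\PP$ be the Leray projector, which is bounded on $L^p$ for $1<p<\infty$. The classical bounds on the Oseen kernel give, for $l=1,2$ and $p=2,\infty$,
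\begin{equation}\label{oseen}
\|\na^le^{t\Delta}\PP g\|_p\le Ct^{-l/2}\|g\|_p,\qquad\|\na e^{t\Delta}\PP g\|_\infty\le Ct^{-3/4}\|g\|_{2d}.
\end{equation}
They apply to $\na^ng$ with the same constants. We write the fluid equation as
\[
\pa_tu-\Delta u=\PP G,\qquad G:=F-u\cdot\na u.
\]

\subsection{Main results}
\begin{theorem}[Propagation of Gevrey regularity and analyticity]\label{thm1}
Assume \eqref{data}.
\begin{enumerate}
\item There are $K=K(d)$, and $c,C>0$ depending on the data and the parameters, such that for all $t<T^*$
\begin{equation}\label{main1}
\|f(t)\|_{\lambda(t),\sigma,M,s}+\|u(t)\|_{\lambda(t),\sigma,s}\le Ce^{K(1+\sigma)\Lambda(t)},\qquad\lambda(t)=c\,e^{-sK\Lambda(t)} .
\end{equation}
\item If $s<1$, the left-hand side of \eqref{main1} is locally bounded on $[0,T^*)$ for the choice
\begin{equation}\label{main2}
\lambda(t)=3^{-s}\lambda_0\exp\Big[-st-2s\int_0^t\|\na u\|_\infty\ud\tau\Big].
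\end{equation}
\item If $T^*<\infty$, then $\int_0^{T^*}\|u\|_{W^{1,\infty}}\ud t=\infty$ and $\int_0^{T^*}\|u\|_\infty^2\ud t=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal radius]\label{thm2}
Assume \eqref{data}, $T^*=\infty$ and
\begin{equation}\label{H}
\sup_{t\ge0}\|u(t)\|_2+\int_0^\infty\|\na u\|_\infty\ud t<\infty .
\end{equation}
There are $c,C>0$, depending on the solution, such that the following holds for all $t\ge0$.
\begin{enumerate}
\item With $\lambda(t)=c\,e^{-st}$, one has $\|f(t)\|_{\lambda(t),\sigma,M,s}\le Ce^{(\sigma+\frac d2)t}$.
\item If $f_0\not\equiv0$, then $\|f(t)\|_{\lambda,\sigma,M,s}\ge c\,e^{(\sigma+\frac d2)t}\exp(c\lambda e^{st})$ for every $\lambda\ge0$.
\item With $\mu(t)=c(1+t)^{-3s}$, one has $\|(u,\rho,j)(t)\|_{\mu(t),0,s}\le C$.
\item Suppose that $\Omega=\T^d$ and $f_0\ge0$ or, more generally, that for some constant vector $U$
\begin{equation}\label{B}
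\int_0^\infty\big(\|u-U\|_\infty+\|\na u\|_2\big)\ud t<\infty .
\end{equation}
Then there is a fixed $\mu>0$ such that $\|(u,\rho,j)(t)\|_{\mu,\sigma,s}\le C$, and $\rho(t,\cdot+tU)$ converges in this norm as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Global solutions for $s\in(0,1{]}$]\label{cor}
Let the data satisfy \eqref{data} and have finite energy.
\begin{enumerate}
\item If $d=2$, then $T^*=\infty$ and $\Lambda(t)\le Ce^{Ct}$. Hence \eqref{main1} holds for all times, with $\lambda(t)\ge\exp(-Ce^{Ct})$.
\item If the data satisfy the smallness condition of \cite{HMM} on $\T^3$, or that of \cite{DS} on $\T^2$ (see Theorem \ref{known}), then $T^*=\infty$ and all the conclusions of Theorem \ref{thm2} hold.
\end{enumerate}
\end{corollary}

\noindent\textbf{Comments.}
\begin{enumerate}
\item Item 2 of Theorem \ref{thm2} shows that item 1 is sharp for every solution with $f_0\not\equiv0$. The growth rate of the norm cannot be lowered, and a bound with this growth forces $\lambda(t)=O(e^{-st})$. Taking $\lambda=0$ also shows that \eqref{old} can give no better than a double exponential for these solutions.
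\item The factor $e^{-st}$ is also needed for the norm to be merely finite. On $\T^d$, take $u=0$ and $f=e^{dt}\phi(e^tv)$, where $\hat\phi(\eta)=e^{-\lambda_*\jb\eta^s}$. The function $\phi$ is even, so this solves \eqref{VNS}, and it is positive, being a mixture of Gaussians. The norm $\|f(t)\|_{\lambda,\sigma,M,s}$ is finite exactly when $\lambda<\lambda_*e^{-st}$.
\item For analytic data, item 4 says that the limiting density found in \cite{HMM,DS} is analytic. On the torus and at finite energy, \eqref{H} is necessary for this item; see Remark \ref{necessary}.
\item Two questions are not settled here. We do not know whether every global solution satisfies \eqref{H}, even on $\T^2$, where this would give exponential relaxation for arbitrary data. For $s=1$ and without \eqref{H}, we obtain \eqref{main1} but not the sharp coefficient of $t$ in \eqref{main2}.
\end{enumerate}

\subsubsection*{Method and plan of the paper}
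We count derivatives in physical space, as in \cite{KV2,CN}, and sum them into generating functions (compare \cite{GNR}). All derivatives of $f$ are bounded pointwise by multiples of a single solution $f^\sharp$ of the Vlasov equation. This replaces the support condition and reduces the kinetic estimates to a triangular system of ordinary differential equations. The viscosity gains more than one derivative on the force, so the higher derivatives of $u$ contribute little once the radius is small. For $s<1$, a gain in the binomial coefficients, analogous to the improved triangle inequalities of \cite{BMM}, lets us enlarge the radius step by step up to \eqref{main2}. For Theorem \ref{thm2} we use the multiphase formulation of \cite{Gr,BEH,Le}, an Eulerian counterpart of the change of variables in \cite{HMM}. It separates the regularity of $\rho$ and $j$ from the concentration of $f$.

Section 2 contains the low-order estimates, Section 3 the proof of Theorem \ref{thm1}, and Section 4 the proofs of Theorem \ref{thm2} and Corollary \ref{cor}.

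\section{Low-order estimates}
In Sections 2 and 3, $C$ may depend on the data and the parameters, while $K_0,K_1,K$ depend only on $d$.

\subsection{A majorant for Vlasov's equation}
Let $f^\sharp$ solve $\mathcal Tf^\sharp=df^\sharp$ with initial value
\[
\omega=\sum_{n\ge0}\delta_1^n(n!)^{-a}|D^nf_0| .
\]
Thus $e^{-dt}f^\sharp$ is constant along characteristics, and $|f|\le f^\sharp$. Define
\[
R(t)=\sup_{\tau\le t}\int_0^\tau e^{\tau'-\tau}\|u(\tau')\|_\infty\ud\tau'\le\Lambda(t),\qquad
P(t)=\sup_{\tau\le t}\int\jb v\,\|f^\sharp(\tau,\cdot,v)\|_X\ud v .
\]
Both $\|\rho\|_X$ and $\|j\|_X$ are at most $P$.

\begin{lemma}\label{maj}
One has $\|\jb v^Mf^\sharp(t)\|_2\le Ce^{dt/2}(1+R(t))^M$ and $P(t)\le Ce^{dt}(1+R(t))^{M+d+1}$.
\end{lemma}
\begin{proof}
The characteristic through $(x,v)$ at time $t$ starts at a point $(x_0,v_0)$ with $|v-e^{-t}v_0|\le R(t)$. Since $\jb v^M\omega\in L^2$ by Lemma \ref{norms}, a change of variables gives the first bound. The $L^2_x$ part of $P$ follows by the Cauchy-Schwarz inequality, as $M>\frac d2+1$.

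For the $L^\infty_x$ part, let $\omega^*(w)=\sup\{\omega(x,w'):x\in\Omega,\ |w'-w|\le1\}$. Apply the local embedding $H^{d+1}\subset L^\infty$ in dimension $2d$ to each $D^nf_0$. By Lemma \ref{norms}, $\jb w^M\omega^*\in L^2(\R^d)$, hence $\jb w\omega^*\in L^1(\R^d)$. Now
\[
f^\sharp(t,x,v)=e^{dt}\omega(x_0,v_0)\le Ce^{dt}\int_{|w-v_0|\le1}\omega^*(w)\ud w\le Ce^{dt}\int_{|v-e^{-t}w|\le R(t)+1}\omega^*(w)\ud w .
\]
The right-hand side does not depend on $x$. We multiply by $\jb v$ and integrate in $v$.
\end{proof}

\subsection{Lipschitz estimates for Navier-Stokes}
\begin{proposition}\label{lip}\leavevmode
\begin{enumerate}
\item For $t<T^*$, $\ P(t)+\|u(t)\|_X+\|\na u(t)\|_X\le Ce^{K_0\Lambda(t)}$.
\item If $T\le T^*$ is finite and $\int_0^T\|u\|_\infty^2\ud t<\infty$, then $\Lambda(T)<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The bound on $P$ follows from Lemma \ref{maj}. For $p=2$ and $p=2d$, Duhamel's formula gives
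\[
\|u(t)\|_p\le\|u_0\|_p+C_d\int_0^t\big(P(1+\|u\|_\infty)+\|\na u\|_\infty\|u\|_p\big)\ud\tau .
\]
By Gronwall's lemma these two norms satisfy a bound of the required form. So does $A(t):=1+P(t)+\sup_{\tau\le t}\|u(\tau)\|_{2d}$. Since $\|F\|_{2d}\le A^2$, \eqref{oseen} yields
\begin{equation}\label{grad}
\|\na u(t)\|_\infty\le C+C\int_0^t(t-\tau)^{-3/4}\big(A^2+A\|\na u\|_\infty\big)\ud\tau .
\end{equation}
Split the last term at $t-\tau=\varepsilon A(t)^{-4}$. For small $\varepsilon$, the part near $\tau=t$ is at most $\frac12\sup_{\tau\le t}\|\na u\|_\infty$. Hence
\begin{equation}\label{grad2}
\sup_{\tau\le t}\|\na u(\tau)\|_\infty\le CA(t)^4\big(1+t+L(t)\big).
\end{equation}
Finally, $\|u\|_\infty\le C(\|u\|_2+\|\na u\|_\infty)$ and $\|\na u(t)\|_2\le C+C\int_0^t(t-\tau)^{-1/2}\|G\|_2\ud\tau$, and $\|G\|_2$ has now been bounded.

2. By Lemma \ref{maj}, $P$ is bounded on $[0,T)$. Write $\pa_tu+u\cdot\na u-\Delta u+\na\pi=\PP F$. For $p=2d$ one has $\|\pi\|_p\le C\|u\|_\infty\|u\|_p$. Test the equation with $|u|^{p-2}u$. The pressure term is at most $C\int|\pi||u|^{p-2}|\na u|$, and Young's inequality with the dissipation $\int|u|^{p-2}|\na u|^2$ gives
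\[
\frac{\mathrm d}{\mathrm dt}\|u\|_p\le C\|u\|_\infty^2\|u\|_p+CP(1+\|u\|_\infty).
\]
So $A$ is bounded on $[0,T)$. Then \eqref{grad2} and Gronwall's lemma give $L(T)<\infty$.
\end{proof}

\section{Gevrey estimates}
\subsection{Preliminary inequalities}
Let $r(t)\in(0,\delta_1]$ be nonincreasing and absolutely continuous, and let $N\ge1$. We set
\[
\theta_n=\frac{r^n}{(n!)^a},\qquad\gn g_p=\sum_{n=0}^N\theta_n\|\na^ng\|_p\quad(p=2,\infty,X),\qquad H=\sum_{n=1}^N\theta_n\|\na^{n+1}u\|_X .
\]
The sums are finite, hence continuous in time. No constant below depends on $N$ or $r$. For $0\le m\le n$, and in the second formula for $1\le m\le n$ and $l=n-m+1$,
\begin{equation}\label{binom}
\theta_n\binom nm=\binom nm^{1-a}\theta_m\theta_{n-m},\qquad\theta_n\binom nl=\frac ml\binom nm^{1-a}\theta_{l-1}\theta_m\le m\,\theta_{l-1}\theta_m .
\end{equation}
By the Leibniz formula and $\theta_n\le r\theta_{n-1}$, it follows that
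\begin{equation}\label{alg}
\gn{gh}_p\le\gn g_\infty\gn h_p,\qquad\gn g_p\le\|g\|_p+r\gn{\na g}_p,\qquad\gn{\na u}_p\le\|\na u\|_p+H .
\end{equation}

\subsection{Gevrey estimates for Vlasov's equation}
Define $y_n(t)$, $n\ge0$, by the triangular linear system
\[
y_n'=ny_n+2\sum_{l=1}^n\binom nl\|\na^lu\|_\infty\,y_{n-l+1},\qquad y_n(0)=\delta_1^{-n}(n!)^a,
\]
and put $z_n=\theta_ny_n$ and $z_{-1}=0$.

\begin{proposition}\label{vlasov}
One has $|D^nf|\le y_nf^\sharp$ pointwise, and
\begin{gather}
\theta_n\big(\|\na^n\rho\|_X+\|\na^nj\|_X\big)\le CP\,(z_n+z_{n-1}),\label{mom}\\
z_n'\le n\Big(\frac{r'}r+1+2\|\na u\|_\infty\Big)z_n+2\sum_{m=1}^{n-1}m\binom nm^{1-a}\theta_{n-m}\|\na^{n-m+1}u\|_\infty\,z_m .\label{zn}
\end{gather}
In particular, $\sum_{n\le N}z_n$ is nonincreasing on any interval where
\begin{equation}\label{cond}
r'/r+1+2\|\na u\|_\infty+2H\le0 .
\end{equation}
\end{proposition}
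\begin{proof}
The field $v\cdot(\na_x-\na_v)$ commutes with the first $d$ components of $D$. For each of the last $d$ components, its commutator with $D_i$ is $D_i$. The term $u\cdot\na_v$ is handled by the Leibniz formula and $|\na_vg|\le2|Dg|$. Therefore
\[
|(\mathcal T-d)D^nf|\le n|D^nf|+2\sum_{l=1}^n\binom nl|\na^lu|\,|D^{n-l+1}f| .
\]
Since $|D^nf_0|\le y_n(0)\omega$, Gronwall's lemma along each characteristic and induction on $n$ give $|D^nf|\le y_nf^\sharp$.

Derivatives in $v$ integrate to zero, so $D^n\rho=\int D^nf\ud v$ and $D^nj=\int D^n(vf)\ud v$. Moreover $|D^n(vf)|\le|v||D^nf|+Cn|D^{n-1}f|$ and $n\theta_n\le r\theta_{n-1}$. This proves \eqref{mom}. Inequality \eqref{zn} follows from \eqref{binom}. Summing it over $n\le N$, we bound $(\sum z_n)'$ by the left-hand side of \eqref{cond} times $\sum nz_n$.
\end{proof}

\subsection{Gevrey estimates for the fluid velocity}
Let $\kappa(\tau)=(\tau^{-3/4}+\tau^{-1/4})e^{-\tau}$, which is integrable on $(0,\infty)$. Let $q_n=\theta_n(\|\na^nG\|_X+\|\na^{n+1}u\|_X)$.

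\begin{proposition}\label{ns}
For $n\ge1$ and $0\le t_0\le t<T^*$,
\begin{equation}\label{un}
\theta_n\|\na^{n+1}u\|_X(t)\le e^{t_0-t}\,\theta_n\|\na^{n+1}u\|_X(t_0)+\frac C{n^{a/2}}\int_{t_0}^t\kappa(t-\tau)\,r^{1/2}(q_{n-1}+q_n)\ud\tau .
\end{equation}
Consequently,
\begin{equation}\label{Heq}
H(t)\le e^{t_0-t}H(t_0)+C\int_{t_0}^t\kappa(t-\tau)\,r^{1/2}\Big(\gn F_X+(1+\gn u_\infty)\gn{\na u}_X\Big)\ud\tau .
\end{equation}
\end{proposition}
\begin{proof}
Apply Duhamel's formula to $(\pa_t-\Delta+1)u=\PP G+u$. The geometric mean of the bounds \eqref{oseen} with $l=1$ and $l=2$ gives the first inequality below, and the heat kernel gives the second in the same way:
\begin{align*}
\|\na^{n+1}e^{\tau\Delta}\PP G\|_X&\le C\tau^{-3/4}\|\na^{n-1}G\|_X^{1/2}\|\na^nG\|_X^{1/2},\\
\|\na^{n+1}e^{\tau\Delta}u\|_X&\le C\tau^{-1/4}\|\na^nu\|_X^{1/2}\|\na^{n+1}u\|_X^{1/2}.
\end{align*}
Now $\theta_n$ is nonincreasing in time and $\theta_n=(rn^{-a})^{1/2}(\theta_{n-1}\theta_n)^{1/2}$. This gives \eqref{un}. Summing over $1\le n\le N$ and using \eqref{alg} gives \eqref{Heq}.
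\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\textbf{Items 1 and 3.} Take $r=r_0e^{-K\Lambda}$ with $K\ge3$ and $r_0\le\min(1,\delta_1/2)$. Then $\sum z_n(0)\le2$, and $H(0)\le Cr_0$ by Lemma \ref{norms}. Consider an interval $[0,T]$ on which $H\le1$. There \eqref{cond} holds, so $\sum_{n\le N}z_n\le2$. By \eqref{mom}, \eqref{alg} and Proposition \ref{lip},
\[
\gn u_X+\gn F_X+(1+\gn u_\infty)\gn{\na u}_X\le Ce^{K_1\Lambda},
\]
where $C$ and $K_1$ do not depend on $K$ or $r_0$. Fix $K\ge\max(3,2K_1)$. Then \eqref{Heq} gives $H\le Cr_0^{1/2}\le\frac12$ on $[0,T]$, provided $r_0$ is small. By continuity, and then letting $N\to\infty$,
\begin{equation}\label{step1}
\sum_{n\ge0}z_n\le2,\qquad\sum_{n\ge1}\theta_n\|\na^{n+1}u\|_X\le1\qquad\text{on }[0,T^*),\quad\text{for }r=r_0e^{-K\Lambda}.
\end{equation}
Hence $\theta_n(\|\jb v^MD^nf\|_2+\|\na^nu\|_2)\le Ce^{K\Lambda}$ for all $n$, by Lemma \ref{maj} and after enlarging $K_1$ if necessary. Lemma \ref{norms} now gives \eqref{main1}.

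If $T^*$ and $\Lambda(T^*)$ were both finite, \eqref{main1} would bound all Sobolev norms on $[0,T^*)$, which is impossible. Together with item 2 of Proposition \ref{lip}, this proves item 3.

\medskip\noindent\textbf{Item 2.} Here $a>1$. Fix $0<T<T^*$, on which constants may now depend. Let $\varepsilon=1/(100T)$ and
\[
r(t)=\delta_1\exp\big[-(1+\varepsilon)t-2L(t)\big].
\]
With this radius, define
\[
b_n=\sup_{[0,T]}\big(z_n+\theta_n\|\na^{n+1}u\|_X\big),\qquad B_n=1+\max_{l\le n}b_l,\qquad S_n=\sum_{1\le m\le n/2}\binom nm^{1-a}B_mB_{n-m}.
\]
We shall show that $B_n$ is bounded. By \eqref{zn}, $z_n'\le-\varepsilon nz_n+4nS_n$. As $z_n(0)=1$, we get $z_n\le1+4S_n/\varepsilon$.

Next, $\theta_n\|\na^n(u,\rho,j)\|_X\le CB_n$ by \eqref{mom}. The Leibniz formula and \eqref{binom} then give $q_n\le C(B_n+S_n)$. Also $S_{n-1}\le2^{a-1}S_n$, because $\binom nm\le2\binom{n-1}m$ for $m\le n/2$. So \eqref{un} and Lemma \ref{norms} yield
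\begin{equation}\label{rec}
b_n\le C\big(1+n^{-a/2}B_n+S_n\big),\qquad n\ge1 .
\end{equation}

By \eqref{step1}, there is $Q\ge1$ with $B_n=O(Q^n)$. We claim that $B_n=O(Q_1^n)$, where $Q_1=\max(1,2^{-(a-1)/2}Q)$. Let $\beta_n=\max_{l\le n}B_lQ_1^{-l}$. Then
\[
S_n\le C\beta_nQ_1^n\sum_{1\le m\le n/2}\binom nm^{1-a}2^{(a-1)m/2}.
\]
Each term of this sum tends to $0$ as $n\to\infty$. Since $\binom nm\ge2^m$ for $m\le n/2$, each is also at most $2^{-(a-1)m/2}$. So the sum tends to $0$, and \eqref{rec} gives $b_n\le(C+\varepsilon_n\beta_n)Q_1^n$ with $\varepsilon_n\to0$. As $Q_1\ge1$, we deduce
\[
\beta_n\le C+\max_{l\le n}\varepsilon_l\beta_l\le C'+\tfrac12\beta_n,
\]
which proves the claim. After finitely many applications we reach $Q=1$.

Thus $\theta_n(\|\jb v^MD^nf\|_2+\|\na^nu\|_2)\le C$ on $[0,T]$. By Lemma \ref{norms}, the Gevrey norms are bounded on $[0,T]$ for the radius
\[
\frac1s\Big(\frac{\vartheta r(t)}{\sqrt2\,\gamma}\Big)^s=\lambda_0\Big(\frac{9\,\vartheta\,e^{-\varepsilon t}}{10\,\gamma^2}\Big)^se^{-st-2sL(t)},\qquad\vartheta\in(0,1).
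\]
Since $9e^{-1/100}/(10\gamma^2)>0.34$, this exceeds \eqref{main2} for $\vartheta$ close to $1$.\qed

\section{Large time estimates}
\subsection{The multiphase formulation}\label{multi}
In Subsections \ref{multi} and \ref{proof2} we assume \eqref{H}, and constants may depend on the solution. We have $\|u\|_\infty\le C(1+\|\na u\|_\infty)$, so $R$ is bounded. Fix $T_0\ge1$ such that $\int_{T_0}^\infty\|\na u\|_\infty\ud t\le\frac1{16}$. For $\alpha\in\R^d$ and $t\ge T_0$, consider
\begin{equation}\label{phases}
\left\{\begin{aligned}
&\pa_tw^\alpha+w^\alpha\cdot\na w^\alpha=u-w^\alpha,&&w^\alpha(T_0,x)=\alpha,\\
&\pa_t\varrho^\alpha+\dv(\varrho^\alpha w^\alpha)=0,&&\varrho^\alpha(T_0,x)=f(T_0,x,\alpha).
\end{aligned}\right.
\end{equation}
The matrix $W=\na w^\alpha$ vanishes at $T_0$ and satisfies
\begin{equation}\label{W}
\pa_tW+w^\alpha\cdot\na W+W=\na u-W^2 .
\end{equation}
As long as $\|W\|_\infty\le\frac12$, we have $\frac{\mathrm d}{\mathrm dt}\|W\|_\infty+\frac12\|W\|_\infty\le\|\na u\|_\infty$. Hence $\|W\|_\infty\le\frac1{16}$ and $\int_{T_0}^\infty\|W\|_\infty\ud t\le\frac18$, and the method of characteristics gives a global smooth solution of \eqref{phases}.

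The graph of $w^\alpha(t)$ is the image of $\Omega\times\{\alpha\}$ under the characteristic flow of $\mathcal T$, and this flow transports the measures $f\ud x\ud v$ and $|f|\ud x\ud v$. Therefore
\begin{equation}\label{repr}
\rho=\int\varrho^\alpha\ud\alpha,\qquad j=\int\varrho^\alpha w^\alpha\ud\alpha,\qquad\int|f|\ud v=\int|\varrho^\alpha|\ud\alpha .
\end{equation}
Moreover, for every constant vector $U$,
\begin{equation}\label{slip}
\|w^\alpha(t)-U\|_\infty\le e^{T_0-t}|\alpha-U|+\int_{T_0}^te^{\tau-t}\|u-U\|_\infty\ud\tau .
\end{equation}

\begin{lemma}\label{bounded}
The $X$ norms of $\int|f|\ud v$, $j$, $u$ and $\na u$ are bounded on $[0,\infty)$. If $\Omega=\T^d$ and $f_0\ge0$, then \eqref{B} holds.
\end{lemma}
\begin{proof}
Only large times need attention. We have $\|\varrho^\alpha(t)\|_X\le C\|f^\sharp(T_0,\cdot,\alpha)\|_X$, and $|w^\alpha|\le C\jb\alpha$ by \eqref{slip}. Since $P(T_0)<\infty$, \eqref{repr} bounds the first two quantities. Hence $\|G\|_X\le C(1+\|\na u\|_\infty)^2$.

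By \eqref{oseen} and Duhamel's formula, there is $\tau_0>0$ with the following property: if $\|\na u(t_1)\|_\infty\le1$, then $\|\na u\|_\infty\le2$ on $[t_1,t_1+\tau_0]$. By \eqref{H}, such a $t_1$ exists in $[t-\tau_0,t]$ for all large $t$. So $\|\na u\|_\infty$, $\|u\|_\infty$ and $\|G\|_X$ are bounded. Duhamel's formula on $[t-1,t]$ then bounds $\|\na u(t)\|_2$.

On the torus, let a bar denote the mean in $x$. The quantities $\bar\rho\ge0$ and $\bar u+\bar\jmath$ are conserved. With $U=(\bar u+\bar\jmath)/(1+\bar\rho)$,
\[
\bar u'+(1+\bar\rho)(\bar u-U)=-\overline{\rho(u-\bar u)} .
\]
Since $\|u-\bar u\|_\infty+\|\na u\|_2\le C\|\na u\|_\infty$ is integrable in time, so is $|\bar u-U|$. This proves \eqref{B}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{proof2}
We treat two cases together. In general, we take $\chi(t)=(1+t-T_0)^{-3}$ and $h=1$. Under \eqref{B}, we take $\chi=1$ and
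\[
h(t)=e^{T_0-t}+\|u-U\|_\infty+\|\na u\|_X+\int_{T_0}^te^{\tau-t}\|u-U\|_\infty\ud\tau .
\]
In both cases, by \eqref{slip} and Lemma \ref{bounded},
\begin{equation}\label{h}
\|w^\alpha-u\|_\infty\le C\jb\alpha h,\qquad\|\na u\|_X\le Ch,\qquad\chi^{1/2}h\in L^1\cap L^\infty(T_0,\infty).
\end{equation}
Let $\delta_*\le1$ be the value at $T_0$ of the radius in \eqref{step1}.

\medskip\noindent\textbf{Step 1: choice of the radius.} Fix $N$ and $r_1\le\delta_*/\sqrt2$. At each time, $H$ is a polynomial in $r$. We define $r$ and $Y$ on $[T_0,\infty)$ by the ordinary differential equations
\[
\frac{r'}r=\frac{\chi'}\chi-2Y,\qquad Y'+\tfrac12Y=\|\na u\|_\infty+H,\qquad r(T_0)=r_1,\quad Y(T_0)=\tfrac18 .
\]
The solution is global, since $Y>0$ and $r$ decreases. By \eqref{step1}, $H(T_0)\le r_1/\delta_*$. Consider an interval $[T_0,T]$ on which
\begin{equation}\label{boot}
H(t)+\int_{T_0}^tH\ud\tau\le\tfrac1{16}.
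\end{equation}
On this interval $Y\le\frac14$ and $\int_{T_0}^tY\le\frac12$, so that $r_1\chi/e\le r\le r_1\chi$.

\medskip\noindent\textbf{Step 2: the phases.} Let $\pa_tg+w^\alpha\cdot\na g=g_1$, and put $y=\gn{\na w^\alpha}_\infty$. Differentiate $n$ times, take the $L^p$ norm with $p=2$ or $\infty$, and sum using \eqref{binom}. We obtain
\begin{equation}\label{transport}
\frac{\mathrm d}{\mathrm dt}\gn g_p\le\gn{g_1}_p+\frac1p\|\dv w^\alpha\|_\infty\gn g_p+\Big(\frac{r'}r+y\Big)\sum_{m=1}^Nm\,\theta_m\|\na^mg\|_p .
\end{equation}
As long as $y\le2Y$, the last term is nonpositive and $y\le\frac12$. Applying \eqref{transport} to \eqref{W} with $p=\infty$, we then find
\[
y'+y\le y^2+\|\na u\|_\infty+H,\qquad\text{hence}\qquad y'+\tfrac12y\le Y'+\tfrac12Y .
\]
As $y(T_0)=0$ and $Y>0$, continuity gives $y\le Y$ on $[T_0,T]$.

Now apply \eqref{transport} to $\varrho^\alpha$, with $g_1=-\varrho^\alpha\dv w^\alpha$. Using $\int Y\le\frac12$, then Proposition \ref{vlasov}, \eqref{step1} and $\sqrt2\,r_1\le\delta_*$, we get
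\begin{equation}\label{rhoalpha}
\gn{\varrho^\alpha(t)}_X\le C\gn{\varrho^\alpha(T_0)}_X\le C\|f^\sharp(T_0,\cdot,\alpha)\|_X .
\end{equation}

\medskip\noindent\textbf{Step 3: closing the estimate.} By \eqref{alg} and \eqref{h}, $\gn{w^\alpha-u}_\infty\le C\jb\alpha(h+Y+H)$. Since $F=\int\varrho^\alpha(w^\alpha-u)\ud\alpha$, \eqref{rhoalpha} gives
\[
\gn F_X\le CP(T_0)(h+Y+H).
\]
Also $\gn u_X\le C$ and $\gn{\na u}_X\le C(h+H)$. So \eqref{Heq} becomes
\[
H(t)\le Cr_1e^{T_0-t}+Cr_1^{1/2}\int_{T_0}^t\kappa(t-\tau)\,\chi^{1/2}(h+Y+H)\ud\tau .
\]
The function $\chi^{1/2}(h+Y+H)$ is bounded in $L^1\cap L^\infty(T_0,T)$, uniformly in $T$, $N$ and $r_1$. Hence the left-hand side of \eqref{boot} is at most $Cr_1^{1/2}$. We fix $r_1$ small, independently of $N$, and conclude by continuity that \eqref{boot} holds for all $t\ge T_0$.

Replace $r$ by its lower bound $r_\infty=r_1\chi/e$ and let $N\to\infty$. Writing $H_\infty$ for the full series $H$ at the radius $r_\infty$, we have $\int_{T_0}^\infty H_\infty\ud t\le\frac1{16}$. By \eqref{repr} and \eqref{rhoalpha}, we also have
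\[
\sum_{n\ge0}r_\infty^n(n!)^{-a}\|\na^n(u,\rho,j)\|_X\le C,\qquad t\ge T_0 .
\]
Lemma \ref{norms} gives the bounds in items 3 and 4 for $t\ge T_0$. The interval $[0,T_0]$ is covered by \eqref{step1} and \eqref{mom}.

Under \eqref{B}, $\|j-U\rho\|_2\le Ch$ is integrable in time, by \eqref{repr} and \eqref{slip}. Since $\pa_t\rho+U\cdot\na\rho=-\dv(j-U\rho)$, the function $\rho(t,\cdot+tU)$ converges in $H^{-1}$. By interpolation it converges in the Gevrey norm of any smaller radius. This completes items 3 and 4.

\medskip\noindent\textbf{Step 4: the radius of $f$.} For $t\ge T_0$, we now take
\[
r(t)=r_2\exp\Big[-(t-T_0)-2\int_{T_0}^t\big(\|\na u\|_\infty+H_\infty\big)\ud\tau\Big]\ge ce^{-t},
\]
where $r_2\le\delta_*$ is so small that $r\le r_\infty$. Then $H\le H_\infty$, so \eqref{cond} holds for every $N$. By Proposition \ref{vlasov} and \eqref{step1}, $z_n\le2$ for all $n$ and all $t\ge T_0$. As $R$ is bounded, Lemma \ref{maj} gives
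\[
\|\jb v^MD^nf(t)\|_2\le Ce^{dt/2}(ce^{-t})^{-n}(n!)^a .
\]
Item 1 follows from Lemma \ref{norms}, and from \eqref{main1} on $[0,T_0]$.

\medskip\noindent\textbf{Step 5: optimality.} The Fourier transform of $f$ in $v$ is bounded by $C\int|f|\ud v$. By Lemma \ref{bounded} and Plancherel's theorem in $x$, for every $\ell>0$,
\[
\|\mathbf 1_{|\eta|\le\ell}\,\hat f(t)\|_2^2\le C\ell^d .
\]
On the other hand, $\|\hat f(t)\|_2^2=e^{dt}\|\hat f_0\|_2^2$. For $\ell=ce^t$ with $c$ small, at least half of this quantity therefore comes from $|\eta|\ge\ell$. There $\jb\xi^\sigma e^{\lambda\jb\xi^s}\ge\ell^\sigma e^{\lambda\ell^s}$, and item 2 follows.\qed

\begin{remark}\label{necessary}
Consider a global solution of finite energy on $\T^d$ for which $\|\rho\|_\infty+\|u\|_{W^{2,\infty}}$ is bounded, as it is when the conclusion of item 4 holds. Then \eqref{H} holds, by the argument of \cite{CK}. Indeed, a Galilean transformation reduces us to $\bar u+\bar\jmath=0$, and then $(1+\bar\rho)\bar u=\overline{\rho(\bar u-u)}-\bar F$. Thus $\|u\|_2^2\le C\mathcal D$ and $E\le C\mathcal D$. By \eqref{energy}, $\|u\|_2$ decays exponentially, and so does $\|\na u\|_\infty$ by interpolation.
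\end{remark}

\subsection{Proof of Corollary \ref{cor}}
\textbf{Item 1.} Let $d=2$. The standard interpolation $\rho^2\le C\|f\|_\infty\int|v|^2f\ud v$ and \eqref{energy} give $\|\rho\|_2\le Ce^t$. Moreover,
\[
\|F\|_{4/3}\le\|\rho\|_2^{1/2}\mathcal D^{1/2},\qquad\|u\cdot\na u\|_{4/3}\le C\|u\|_2^{1/2}\|u\|_{H^1}^{3/2}.
\]
So the norm of $G$ in $L^{4/3}((0,t)\times\Omega)$ is at most $Ce^{Ct}$. We have
\[
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^t\big(1+(t-\tau)^{-3/4}\big)\|G\|_{4/3}\ud\tau,
\]
and the Hardy-Littlewood-Sobolev inequality in time gives $\int_0^t\|u\|_\infty^2\ud\tau\le Ce^{Ct}$. By Theorem \ref{thm1}, $T^*=\infty$, and by Lemma \ref{maj}, $P(t)\le Ce^{Ct}$.

In dimension two, $\int(u\cdot\na u)\cdot\Delta u=0$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\|\na u\|_2^2+\|\Delta u\|_2^2\le\|F\|_2^2\le P^2(1+\|u\|_\infty)^2 .
\]
It follows that $\na u$ in $L^2(0,t;L^4)$, and then $G$ in $L^1(0,t;L^4)$, have norms at most $Ce^{Ct}$. Duhamel's formula and the second bound in \eqref{oseen}, integrated in time, give $L(t)\le Ce^{Ct}$.

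\medskip\noindent\textbf{Item 2.} On $\T^2$, our solution is global by item 1, so it is the unique weak solution. Theorem \ref{known} and \eqref{energy} give \eqref{H}.

On $\T^3$, suppose that $T^*<\infty$. By \eqref{energy}, $(f,u)(t)$ has a weak limit as $t\to T^*$, whose energy is at most $\lim_{t\to T^*}E(t)$. Also $\|F\|_{5/4}\le\|\rho\|_{5/3}^{1/2}\mathcal D^{1/2}$, so $F\in L^2(0,T^*;H^{-1})$. Restarting from this limit by \cite{BDGM}, we extend $(f,u)$ to a global weak solution. By Theorem \ref{known}, this extension is bounded in $W^{1,\infty}$ near $T^*$, which contradicts item 3 of Theorem \ref{thm1}. So $T^*=\infty$, and \eqref{H} follows from Theorem \ref{known} and \eqref{energy}.\qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{norms}}
For $|\beta|\le M$, the Leibniz formula gives
\begin{equation}\label{weights}
|D^n(v^\beta g)-v^\beta D^ng|\le C\sum_{1\le l\le\min(n,|\beta|)}n^l\jb v^{|\beta|-l}|D^{n-l}g| .
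\end{equation}

1. For $x\ge0$ we have $x^n(n!)^{-a}=(x^{sn}/n!)^a\le e^{ax^s}$. With $\delta'=\frac{10}9\delta_1$, \eqref{symbol} gives $(\delta'\mathfrak m)^n(n!)^{-a}\le e^{\lambda_0|\xi|^s}$. Hence $\|D^n(v^\beta f_0)\|_2\le C\delta'^{-n}(n!)^a$. By \eqref{weights} and induction on $|\beta|$,
\[
\|\jb v^MD^nf_0\|_2\le C(1+n)^M\delta'^{-n}(n!)^a .
\]
The shift from $n$ to $n+l$ costs a polynomial factor, which is absorbed by $(9/10)^n$. The same argument applies to $u_0$, with the Sobolev embedding for the $L^\infty$ norm.

2. By \eqref{weights}, $\|D^n(v^\beta g)\|_2\le C(1+n)^MB\delta^{-n}(n!)^a$. Choose $\vartheta<\vartheta_1<\vartheta_2<1$. For $x\ge0$,
\[
e^{ax^s}=\Big(\sum_n\vartheta_2^{sn}\frac{(x/\vartheta_2)^{sn}}{n!}\Big)^a\le C\sum_n\frac{(x/\vartheta_2)^n}{(n!)^a}.
\]
Taking $x=\vartheta_1\delta\mathfrak m$, we obtain
\[
\big\|e^{a(\vartheta_1\delta\mathfrak m)^s}\widehat{v^\beta g}\big\|_2\le CB\sum_n(1+n)^M(\vartheta_1/\vartheta_2)^n\le CB .
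\]
Finally, by \eqref{symbol}, $\lambda\jb\xi^s\le C+a(\vartheta\delta\mathfrak m)^s$ and $\jb\xi\le C\delta^{-1}(1+\delta\mathfrak m)$. Hence $\jb\xi^\sigma e^{\lambda\jb\xi^s}\le C\delta^{-\sigma}e^{a(\vartheta_1\delta\mathfrak m)^s}$.\qed

\subsection{Known conditions for global Lipschitz bounds}
The following results are used only in item 2 of Corollary \ref{cor}. Let $N_q=\sup(1+|v|^q)f_0$ and $M_b=\iint|v|^bf_0$. For data of unit mass on the normalized torus, the modulated energy of \cite{CK} is
\[
\mathcal E(0)=\tfrac12\iint f_0|v-\bar\jmath_0|^2+\tfrac12\|u_0-\bar u_0\|_2^2+\tfrac14|\bar\jmath_0-\bar u_0|^2 .
\]
Weak solutions are those of \cite{HMM}: $u$ is a Leray solution, $f$ is renormalized, $F\in L^2_{\rm loc}(\R_+;H^{-1})$, and the energy inequality holds.

\begin{theorem}\label{known}
Let the data have finite energy, with $N_q<\infty$ for some $q>4$.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.2 and the remark following Proposition 2.3]{HMM}.)} There are $C_\star>0$ and a nondecreasing function $\varphi$ with the following property. Let $\Omega=\T^3$, $\iint f_0=1$, $M_b<\infty$ for some $b>3$, $\|u_0\|_{\dot H^{1/2}}<C_\star^{-2}$, and
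\[
\varphi\big(N_q+M_b+E(0)+\|u_0\|_{H^{1/2}}+1\big)\,\mathcal E(0)<\min\big(1,\,C_\star^{-2}-\|u_0\|_{\dot H^{1/2}}^2\big).
\]
Then every weak solution satisfies $u\in C((0,\infty);W^{1,\infty})$ and $\int_1^\infty\|\na u\|_\infty\ud t<\infty$.
\item \textup{(\cite[Theorem 2.2 and its proof]{DS}.)} Let $\Omega=\T^2$. Suppose that $\|f_0\|_\infty$ is below a threshold depending on $q$, the mass, the total momentum, the modulated energy and $\|(|v|^3+|v|^q)f_0\|_\infty$. Then the unique weak solution satisfies $\int_{t_0}^\infty\|\na u\|_\infty\ud t<\infty$ for some $t_0>0$.
\end{enumerate}
\end{theorem}

Under \eqref{data} with $M\ge5$, the conditions $N_q<\infty$ and $M_b<\infty$ hold automatically.

{\small
\begin{thebibliography}{WWYY}
\bibitem[BB]{BB} C. Bardos, S. Benachour, Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $\R^n$, Ann. Scuola Norm. Sup. Pisa 4 (1977).
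\bibitem[BDGM]{BDGM} L. Boudin, L. Desvillettes, C. Grandmont, A. Moussa, Global existence of solutions for the coupled Vlasov and Navier-Stokes equations, Differential Integral Equations 22 (2009).
\bibitem[BEH]{BEH} A. Baradat, L. Ertzbischoff, D. Han-Kwan, Multiphasic formulation of Vlasov equations and applications, arXiv:2609.12659.
\bibitem[BMM]{BMM} J. Bedrossian, N. Masmoudi, C. Mouhot, Landau damping: paraproducts and Gevrey regularity, Ann. PDE 2 (2016).
\bibitem[CK]{CK} Y.-P. Choi, B. Kwon, Global well-posedness and large-time behavior for the inhomogeneous Vlasov-Navier-Stokes equations, Nonlinearity 28 (2015).
\bibitem[CKV]{CKV} P. Constantin, I. Kukavica, V. Vicol, Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations, arXiv:1504.00727.
\bibitem[CN]{CN} M. Cappiello, F. Nicola, Some remarks on the radius of spatial analyticity for the Euler equations, arXiv:1404.5904.
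\bibitem[Da]{Da} R. Danchin, Fujita-Kato solutions and optimal time decay for the Vlasov-Navier-Stokes system in the whole space, arXiv:2405.09937.
\bibitem[De]{De} D. Dechicha, Gevrey regularity and analyticity for the solutions of the Vlasov-Navier-Stokes system, arXiv:2310.14273.
\bibitem[DS]{DS} R. Danchin, L.-Y. Shou, Large-time asymptotics of periodic two-dimensional Vlasov-Navier-Stokes flows, arXiv:2504.11288.
\bibitem[FT]{FT} C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, J. Funct. Anal. 87 (1989).
\bibitem[GNR]{GNR} E. Grenier, T. T. Nguyen, I. Rodnianski, Landau damping for analytic and Gevrey data, arXiv:2004.05979.
\bibitem[Gr]{Gr} E. Grenier, Oscillations in quasineutral plasmas, Comm. Partial Differential Equations 21 (1996).
\bibitem[HK]{HK} D. Han-Kwan, Large-time behavior of small-data solutions to the Vlasov-Navier-Stokes system on the whole space, Probab. Math. Phys. 3 (2022).
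\bibitem[HMM]{HMM} D. Han-Kwan, A. Moussa, I. Moyano, Large time behavior of the Vlasov-Navier-Stokes system on the torus, Arch. Ration. Mech. Anal. 236 (2020); arXiv:1902.03864.
\bibitem[HMMM]{HMMM} D. Han-Kwan, \'E. Miot, A. Moussa, I. Moyano, Uniqueness of the solution to the 2D Vlasov-Navier-Stokes system, Rev. Mat. Iberoam. 36 (2020).
\bibitem[KV1]{KV1} I. Kukavica, V. Vicol, On the radius of analyticity of solutions to the three-dimensional Euler equations, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[KV2]{KV2} I. Kukavica, V. Vicol, The domain of analyticity of solutions to the three-dimensional Euler equations in a half space, arXiv:1007.2011.
\bibitem[Le]{Le} V. Lemari\'e, Multiphase formulation of the Vlasov-Navier-Stokes equations, arXiv:2606.30022.
\bibitem[LO]{LO} C. D. Levermore, M. Oliver, Analyticity of solutions for a generalized Euler equation, J. Differential Equations 133 (1997).
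\bibitem[VR]{VR} R. Velozo Ruiz, Gevrey regularity for the Vlasov-Poisson system, arXiv:2001.10638.
\bibitem[WWYY]{WWYY} Y. Wang, W. Wei, Y. Ye, H. Yu, Moments propagation in the Vlasov equation and application to the Navier-Stokes-Vlasov equations, arXiv:2610.38274.
\end{thebibliography}}
\end{document}
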